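\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CA}{{\mathcal A}}
\newcommand{\CJ}{{\mathcal J}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\SB}{{\mathscr B}}
\newcommand{\SM}{{\mathscr M}}
\newcommand{\SN}{{\mathscr N}}
\newcommand{\SO}{{\mathscr O}}
\newcommand{\SP}{{\mathscr P}}
\newcommand{\SV}{{\mathscr V}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\DZ}{{\mathbb Z}}
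\newcommand{\DV}{{\mathbb V}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\hS}{{\widehat S}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Sheaves on the alcoves and Whittaker coinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of Fiebig and Lanini that the
indecomposable projective sheaves on the alcoves have the same Verma
multiplicities as the projective graded restricted representations of a
modular Lie algebra. We obtain the sheaves from representations by taking
Whittaker coinvariants. The proof uses neither wall crossing functors nor
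the combinatorial category of Andersen, Jantzen and Soergel.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a finite irreducible root system with set of alcoves $\CA$, and
let $k$ be an algebraically closed field whose characteristic $p$ exceeds the
Coxeter number of $R$. Fiebig and Lanini introduced in \cite{FL1} a category
$\bS$ of sheaves on $\CA$. In \cite{FL2} they showed that its projective
objects determine the simple characters of the simply connected group $G$ over
$k$ with root system $R$. This article contains a new and simpler proof of
their theorem.

The precise statement is as follows. Let $\fg$ be the Lie algebra of $G$, let
$X$ be the weight lattice, $\CW$ the Weyl group and $\rho$ the half-sum of the
positive roots. Let $\bC$ be the category of finite dimensional $X$-graded
restricted $\fg$-modules. It contains the baby Verma modules $Z(\lambda)$ and
their projective covers $Q(\lambda)$. Fix a regular orbit $\SO\subset X$ of
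$\CW\ltimes p\DZ R$, and let $\sigma\colon\SO\to\CA$ be the bijection with
$\gamma/p\in\sigma(\gamma)$. We prove that each standard object $\SV(A)$ of
$\bS$ is a quotient of a unique indecomposable projective object $\SB(A)$, that
$\SB(A)$ admits a Verma flag, and that
$$
(Q(\mu-\rho):Z(\lambda-\rho))=(\SB(\sigma(\mu)):\SV(\sigma(\lambda)))(1)
\qquad\text{for all }\lambda,\mu\in\SO.
$$

The proof in \cite{FL2} builds $\SB(A)$ with the wall crossing functors of
\cite{FL1}, maps it to the combinatorial category of Andersen, Jantzen and
Soergel, and shows that the image is indecomposable. It then invokes the
description of the projective representations in terms of that category, which
is a main theorem of \cite{AJS}. Abe \cite{Abe} gave another treatment by means
of an action of Soergel bimodules, and it rests on the same theorem. The
introductions of \cite{FL1,FL2} express the hope for a more direct connection.

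Our argument needs none of these steps. We deform $\bC$ along the Cartan
subalgebra, as in \cite{AJS}, and in addition we keep the $p$-th powers
$t_\alpha$ of the negative simple root vectors as variables. At $t_\alpha=0$ we
recover $\bC$. At $t_\alpha=1$ we find the regular nilpotent $p$-character,
for which all baby Verma modules are simple. This makes the functor $\DV$ of
Whittaker coinvariants faithful even over the residue field (Proposition
\ref{prop-split}). Applying $\DV$ to the truncations of a deformed projective
module gives a sheaf on $\CA$ that has the right multiplicities by construction.
Faithfulness shows that this sheaf is indecomposable and has free stalks, and
from this we deduce that it is projective. A general lemma then provides the
grading.

From \cite{FL1,FL2} we take only definitions. From representation theory we
quote the reciprocity and the linkage principle for baby Verma modules, and the
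simplicity theorem just mentioned \cite{FP,Pre}. We work throughout under the
hypothesis of the multiplicity formula. The construction of $\SB(A)$ in
\cite{FL2} also applies to more general fields, which we do not consider.

Several of the ideas have precedents. The functor $\DV$ is modelled on
Soergel's functor \cite{Soe}, which Backelin \cite{Bac} related to Whittaker
functors. Regular $p$-characters were connected with Soergel's theory by Jantzen
and Soergel (see \cite{JanLie}) and by Bezrukavnikov and Riche \cite{BR}. The
reduction to generic and subgeneric base rings comes from \cite{AJS}. Deducing
projectivity from free stalks and subgeneric information is Fiebig's method for
category $\CO$ \cite{Fie}, of which \cite{FL0} contains a filtered version.

\section{Sheaves on the alcoves}

In this section we recall the definition of $\bS$. We then give a criterion for
membership in $\bS$ that can be checked after completion.

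\subsection{Alcoves and base rings}

We write $\gamma\ge0$ if $\gamma$ is a possibly empty sum of elements of the
set $R^+$ of positive roots. For $\alpha\in R^+$ let $\alpha\uparrow A$ be the
mirror image of the alcove $A$ in the first hyperplane
$\langle\cdot,\alpha^\vee\rangle=m$, $m\in\DZ$, that lies above $A$. This
operation commutes with translations, and
$\alpha\uparrow(\alpha\uparrow A)=A+\alpha$. Let
$\pi\colon\CA\to\CV=\CA/\DZ R$ be the orbit map. The group $\CW$ acts simply
transitively on $\CV$, and $\pi(\alpha\uparrow A)=s_\alpha\pi(A)$. Set
$\lambda_A=\sigma^{-1}(A)-\rho$. Then $\lambda_{A+\gamma}=\lambda_A+p\gamma$ for
$\gamma\in\DZ R$, and
\begin{equation}\label{eq-up}
\lambda_{\alpha\uparrow A}=\lambda_A+n\alpha,\quad\text{where }0<n<p
\text{ and }n\equiv-\langle\lambda_A+\rho,\alpha^\vee\rangle\bmod p.
\end{equation}

Our assumption on $p$ has the following standard consequences. The Cartan
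subalgebra $\fh$ of $\fg$ is the coweight lattice tensored with $k$, any two
positive coroots are linearly independent in $\fh$, and $\fg$ carries a
non-degenerate $G$-invariant symmetric form. Let $S$ be the symmetric algebra of
$\fh$, graded by $\deg\fh=2$, and let $\hS$ be its completion at $\fm=\fh S$. For
$\Phi\subset R^+$ let $S^\Phi$ and $\hS^\Phi$ be the rings obtained by inverting
all $\beta^\vee$ with $\beta\in R^+\setminus\Phi$. We write $S^\alpha$ for
$S^{\{\alpha\}}$.

For a flat commutative $S$-algebra $T$ let $R_T^+$ be the set of
$\alpha\in R^+$ for which $\alpha^\vee$ is not invertible in $T$. The order
$\preceq_T$ on $\CA$ is generated by the relations $A\preceq_TA+\gamma$ for
$\gamma\ge0$ and $A\preceq_T\alpha\uparrow A$ for $\alpha\in R_T^+$. Its order
ideals are the \emph{$T$-open} sets. For $T=S$ or $\hS$ we omit $T$ from the
notation. As $A\prec_TB$ implies $\lambda_A<\lambda_B$, we have
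$A\preceq_TA+\gamma$ only for $\gamma\ge0$.

One calls $T$ a \emph{base ring} if all projective $T$-modules are free and
$R_T^+$ contains every $\beta\in R^+$ with
$s_\beta\in\langle s_\alpha\mid\alpha\in R^+_T\rangle$. Examples are $S$, $\hS$
and all local flat $S$-algebras with $|R_T^+|\le1$.

\subsection{The structure algebra}

The structure algebra is
$$
\CZ=\Big\{(z_x)\in\bigoplus_{x\in\CV}S\ \Big|\ z_x\equiv z_{s_\alpha x}\bmod
\alpha^\vee\text{ for all }x\in\CV,\ \alpha\in R^+\Big\}.
$$
For flat $T$ the algebra $\CZ_T=\CZ\otimes_ST$ is defined by the same
congruences. So it equals $\bigoplus_xT$ if $R_T^+=\emptyset$. If
$R_T^+=\{\alpha\}$, it is a product, indexed by the pairs $\{x,s_\alpha x\}$, of
copies of
\begin{equation}\label{eq-zeta}
T(1,1)\oplus T\zeta\subset T\times T,\qquad\zeta=(0,\alpha^\vee).
\end{equation}

A $\CZ_T$-module $M$ is \emph{root torsion free} if it embeds in
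$M\otimes_SS^\emptyset$, and \emph{root reflexive} if moreover
$M=\bigcap_{\alpha\in R^+}M\otimes_SS^\alpha$. The module $M\otimes_SS^\emptyset$
is a direct sum indexed by $\CV$, where $z\in\CZ_T$ acts on the summand of $x$ as
$z_x$. The \emph{stalk} $M^x$ is the image of $M$ in this summand. Stalks commute
with flat base change.

\subsection{The categories $\bP_T$ and $\bS_T$}

Let $T$ be a base ring. The category $\bP_T$ consists of the flabby presheaves
$\SM$ of root torsion free $\CZ_T$-modules, for the topology of $T$-open sets,
that satisfy $\SM(\emptyset)=0$ and the following two conditions for all $T$-open
sets $\CJ'\subset\CJ$.
\begin{itemize}
\item The map $\SM(\CJ)\to\SM(\CJ')$ is bijective if $\CJ\setminus\CJ'$ does not
meet a certain finite set $\Sigma$, which depends only on $\SM$. We say that $\SM$
is \emph{supported on $\Sigma$}.
\item The map $\SM(\CJ)^x\to\SM(\CJ')^x$ is bijective if $\CJ\setminus\CJ'$ does
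not meet the orbit $x\in\CV$. This is the \emph{support condition}.
\end{itemize}
For $T=S$ all modules are graded and all morphisms have degree $0$.

Call $\CJ\subset\CA$ \emph{stable} if $\CJ-\gamma\subset\CJ$ for all
$\gamma\ge0$. A set that is $T'$-open for some $T'$ is stable. For stable $\CJ$
let $\CJ_x$ be the smallest $T$-open set containing $\CJ\cap x$. Then
$\CJ_x\cap x=\CJ\cap x$. We put
\begin{equation}\label{eq-stable}
\SM(\CJ)=\im\Big(\SM(\CA)\to\bigoplus_{x\in\CV}\SM(\CJ_x)^x\Big).
\end{equation}
For $T$-open $\CJ$ this is the given module, by flabbiness and the support
condition. So we have extended $\SM$ to all stable sets. The restriction maps
remain surjective, and if $\CJ\setminus\CJ'\subset x$, then $z\in\CZ_T$ acts as
$z_x$ on the kernel of $\SM(\CJ)\to\SM(\CJ')$. In \eqref{eq-stable} one may replace
$\CA$ by any $T$-open set $\CO\supset\CJ$. Hence a morphism that is defined over
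$\CO$ extends to the stable subsets of $\CO$.

For a flat homomorphism $T\to T'$ of base rings, the base change
$\SM\boxtimes_TT'$ of \cite{FL1} is the object of $\bP_{T'}$ that has sections
$\SM(\CJ)\otimes_TT'$ over the $T$-open sets. Its support condition forces
$$
(\SM\boxtimes_TT')(\CJ)=\SM(\CJ)\otimes_TT'\quad\text{for all $T'$-open sets }\CJ,
$$
and we take this formula as the definition.

\begin{definition}
The category $\bS_T$ consists of all $\SM\in\bP_T$ such that $\SM\boxtimes_TT'$ is
a sheaf of root reflexive modules for every flat homomorphism $T\to T'$ of base
rings. We put $\bS=\bS_S$.
\end{definition}

A short sequence in $\bS_T$ is \emph{exact} if it is exact as a sequence of
sheaves. By flabbiness it is then exact on the sections over each $T$-open set. An
\emph{epimorphism} is the right hand map of such a sequence, and $\SP$ is
\emph{projective} if $\Hom(\SP,\cdot)$ is exact. Note that $\bS_T$ is closed under
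direct summands.

The standard object $\SV(A)$ has sections $T$ over $\CJ$ if $A\in\CJ$ and $0$
otherwise, with $z\in\CZ_T$ acting as $z_{\pi(A)}$. A \emph{Verma flag} of
$\SM\in\bS$ is a finite filtration whose subquotients are shifted standard objects
$\SV(A)[n]$. Counting each of these with weight $v^{-n}$ gives
$(\SM:\SV(A))\in\DZ[v,v^{-1}]$. This is the graded rank of the module
$$
\SM_{[A]}=\ker\big(\SM(\preceq A)\to\SM(\prec A)\big),
$$
so it does not depend on the flag.

\subsection{Completion}

For a presheaf $\SM$ of graded $\CZ$-modules put $\widehat\SM=\SM\otimes_S\hS$. It
is clear from the definition that $\SM\in\bS$ implies $\widehat\SM\in\bS_\hS$. The
functor $\cdot\otimes_S\hS$ is exact. It annihilates no non-zero graded module, as
the annihilator of a non-zero homogeneous element lies in $\fm$. So it also
reflects exactness of complexes of graded modules.

Let $T=S$ or $\hS$. We call $\SM\in\bP_T$ \emph{good} if the following holds.
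\begin{enumerate}
\item[(a)] There is a finite set $\Sigma$ such that $\SM(\CJ)\to\SM(\CJ')$ is
bijective for all stable sets $\CJ'\subset\CJ$ with
$\CJ\cap\Sigma=\CJ'\cap\Sigma$.
\item[(b)] For each $\Phi\subset R^+$ and all $S^\Phi$-open sets $\CJ,\CJ'$, the
module $\SM(\CJ)\otimes_SS^\Phi$ is root reflexive, and
$$
0\to\SM(\CJ\cup\CJ')\to\SM(\CJ)\oplus\SM(\CJ')\to\SM(\CJ\cap\CJ')\to0
$$
is exact after applying $\cdot\otimes_SS^\Phi$.
\end{enumerate}

\begin{lemma}\label{lemma-good}
A good object of $\bP_T$ lies in $\bS_T$. If $\SM$ is a presheaf of graded
$\CZ$-modules such that $\widehat\SM$ is a good object of $\bP_\hS$, then $\SM$ is
a good object of $\bP_S$.
\end{lemma}

\begin{proof}
A root torsion free module $M$ is root reflexive if and only if
$$
0\to M\to\bigoplus_\alpha M\otimes_SS^\alpha\to
\bigoplus_{\alpha,\beta}M\otimes_SS^\emptyset
$$
is exact, where the last map takes differences. So (a), (b) and the conditions
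that define $\bP_T$ all assert the exactness of complexes whose formation commutes
with completion. This proves the second claim.

Let $T\to T'$ be a flat homomorphism of base rings and $\Phi=R^+_{T'}$. Then $T'$
is flat over $T\otimes_SS^\Phi$ and has the same open sets. By (b), the presheaf
$\SM\boxtimes_TT'$ is root reflexive and satisfies the sheaf axiom for covers by
two sets, hence for finite covers. By (a) it satisfies the axiom for all covers.
\end{proof}

\section{Deformed representations}

In this section we deform the category $\bC$. We construct the projective objects,
describe them over generic and subgeneric rings, and deduce that modules with a
Verma flag can be truncated and carry an action of $\CZ$.

\subsection{The category $\bC_T$}

Let $\Pi$ be the set of simple roots. Choose root vectors $e_\alpha\in\fg$ for
$\alpha\in R$, and let $\fn^-$ be the span of the negative ones. The elements
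$e_\alpha^p$ are central in $U(\fg)$. Put
$$
U=U(\fg)/(e_\alpha^p\mid\alpha\in R,\ -\alpha\notin\Pi),\qquad
t_\alpha=e_{-\alpha}^p\in U\quad(\alpha\in\Pi).
$$
The image $U^-$ of $U(\fn^-)$ in $U$ is free of rank $p^{|R^+|}$ over the polynomial
ring $k[t]=k[t_\alpha\mid\alpha\in\Pi]$. For each $\gamma\ge0$ there is exactly one
monomial $t^\gamma$ of weight $-p\gamma$.

Let $T$ be a commutative noetherian $\hS$-algebra. Denote by $\bC_T$ the category of
finitely generated $X$-graded $U\otimes_kT$-modules $M$ such that each $H\in\fh$
acts on $M_\lambda$ as the element $\lambda(H)+H$ of $T$. The weights of $M$ are
bounded above, and each $M_\lambda$ is finitely generated over $T$. The \emph{Verma
module} $\Delta_T(\lambda)$ is the universal object generated by a vector of weight
$\lambda$ that is killed by all $e_\alpha$ with $\alpha\in R^+$. It is free of rank
one over $U^-\otimes_kT$. A \emph{Verma flag} is a finite filtration with Verma
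modules as subquotients.

Suppose that $M$ has a Verma flag and that $\lambda$ is a maximal weight of $M$. By
induction on the length of the flag, $M_\lambda$ is free, the map
$\Delta_T(\lambda)\otimes_TM_\lambda\to M$ is injective, and its cokernel has a
shorter Verma flag. So every flag can be arranged with the higher weights in the
submodules, and for local $T$ each direct summand of $M$ has a Verma flag.

The functor $M\mapsto M_\lambda$ is represented by a module $E(\lambda)$ induced
from $\fh$. It is projective, and it has a Verma flag because $e_\alpha^p=0$ for
$\alpha\in R^+$. Every projective $P$ is a direct summand of a sum of such modules.
Hence, if $M$ has a Verma flag, $\Hom(P,M)$ is a finitely generated projective
$T$-module that commutes with arbitrary base change.

\subsection{Projective objects}

For a field $F$, the objects of $\bC_F$ that are killed by all $t_\alpha$ form the
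category studied in \cite{AJS}. For $F=k=\hS/\fm\hS$ this is $\bC$. It contains the
baby Verma module $Z_F(\lambda)=\Delta_F(\lambda)/(t)\Delta_F(\lambda)$, its simple
head $L_F(\lambda)$, and the projective cover $Q_F(\lambda)$ of the latter. We use
two standard facts. First, $Q_F(\lambda)$ is filtered by baby Verma modules, with
\begin{equation}\label{eq-rec}
(Q_F(\lambda):Z_F(\mu))=[Z_F(\mu):L_F(\lambda)]
\end{equation}
(see \cite[Section 4]{AJS}). Second, for $F=k$ this number vanishes unless
$\lambda+\rho$ and $\mu+\rho$ lie in the same orbit of $\CW\ltimes p\DZ R$ (see
\cite[Chapter II.9]{Jan}).

\begin{lemma}\label{lemma-proj}
Let $T$ be complete and local with residue field $F$. For each $\lambda$ there is a
projective object $P_T(\lambda)$ of $\bC_T$ that has a local endomorphism ring and
a Verma flag with
$$
(P_T(\lambda):\Delta_T(\mu))=(Q_F(\lambda):Z_F(\mu)).
$$
Every projective object is a direct sum of objects $P_T(\lambda)$.
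\end{lemma}

\begin{proof}
Let $\fm_T$ be the maximal ideal and put $\ol M=M/(\fm_T,t)M$. By Nakayama's lemma
for a maximal weight space, $\ol M=0$ implies $M=0$. The module $Q_F(\lambda)$ is a
direct summand of $\ol{E(\lambda)}$. Idempotents lift along the surjection
$\End E(\lambda)\to\End\ol{E(\lambda)}$ of finite $T$-algebras. So $E(\lambda)$ has
a direct summand $P_T(\lambda)$ with $\ol{P_T(\lambda)}=Q_F(\lambda)$. It is
indecomposable, hence its endomorphism ring is local. Since Verma modules are free
over $T[t]$, a Verma flag of $P_T(\lambda)$ reduces to a baby Verma flag of
$Q_F(\lambda)$.

If $P$ is projective, an isomorphism $\bigoplus_iQ_F(\lambda_i)\to\ol P$ lifts to a
surjection $\bigoplus_iP_T(\lambda_i)\to P$. This splits, and its kernel $N$
satisfies $\ol N=0$.
\end{proof}

We write $\Delta_T(A)$ and $P_T(A)$ for $\Delta_T(\lambda_A)$ and $P_T(\lambda_A)$,
and we omit the index if $T=\hS$. Let $\bF_T\subset\bC_T$ be the category of modules
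that have a Verma flag with factors of the form $\Delta_T(A)$, $A\in\CA$. The two
facts above show that $P(A)$ lies in $\bF=\bF_\hS$, that $\Delta(A)$ occurs in it
once, and that its other factors have larger highest weights. In particular,
$P(A)$ maps onto $\Delta(A)$ with kernel in $\bF$.

\subsection{The generic and the subgeneric case}

The following $\mathfrak{sl}_2$-calculation is well known (cf.\ \cite[Sections 6 and
8]{AJS}). We include the argument.

\begin{lemma}\label{lemma-sl2}
Let $F$ be a field and an $\hS$-algebra, and let $\mu\in X$.
\begin{enumerate}
\item If no coroot vanishes in $F$, then $Z_F(\mu)$ is simple.
\item Suppose that $\alpha^\vee$ is the only positive coroot that vanishes in $F$.
Let $n\equiv\langle\mu+\rho,\alpha^\vee\rangle\bmod p$ with $0<n\le p$. Then
$Z_F(\mu)$ is simple if $n=p$. Otherwise its composition factors are $L_F(\mu)$ and
$L_F(\mu-n\alpha)$.
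\end{enumerate}
\end{lemma}

\begin{proof}
For each system of positive roots there is a baby Verma module with the same
character as $Z_F(\mu)$. If two systems differ in the sign of a single root $\beta$,
the two modules are parabolically induced from a baby Verma module for the
corresponding $\mathfrak{sl}_2$ and from its dual. So there is a natural map from the
first to the second. If $\beta^\vee\ne0$ in $F$, then $\beta^\vee$ does not lie in
the prime field, as $\beta^\vee+j$ is a unit in $\hS$ for $j\in k^\times$. In this
case the map is bijective. For $\beta=\alpha$ its image is induced from the simple
module of dimension $n$.

Pass from $R^+$ to $-R^+$ by changing each sign once. We obtain a non-zero map from
$Z_F(\mu)$ to its contravariant dual, and the image of such a map is $L_F(\mu)$.
This proves (1). In case (2) it gives
$\ch L_F(\mu)=\frac{1-e^{-n\alpha}}{1-e^{-p\alpha}}\ch Z_F(\mu)$. For $n<p$ the
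characters of $L_F(\mu)$ and $L_F(\mu-n\alpha)$ therefore add up to $\ch Z_F(\mu)$.
\end{proof}

By a \emph{deformation ring} we mean a regular noetherian domain that is a flat
$\hS$-algebra. Localizations of deformation rings, and completions of their local
rings, are again deformation rings. Let $T$ be a complete local deformation ring.
Lemmas \ref{lemma-proj} and \ref{lemma-sl2}, together with \eqref{eq-up} and
\eqref{eq-rec}, give $P_T(A)=\Delta_T(A)$ if $R_T^+=\emptyset$. If $R_T^+=\{\alpha\}$,
they give an exact sequence
\begin{equation}\label{eq-subgen}
0\to\Delta_T(\alpha\uparrow A)\to P_T(A)\to\Delta_T(A)\to0.
\end{equation}

Now let $T$ be any deformation ring and $K$ its field of fractions. We reduce to
these two cases as follows. Let $T'$ run through the completed local rings of $T$ at
primes of height one. By flatness such a prime contains at most one positive coroot,
so $|R_{T'}^+|\le1$. As $T$ is normal and $M\in\bF_T$ is free over $T$, an element of
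$M\otimes_TK$ lies in $M$ as soon as it lies in all $M\otimes_TT'$.

\begin{lemma}\label{lemma-ext}
\begin{enumerate}
\item Each object of $\bF_K$ is a direct sum of Verma modules. The space
$\Hom(\Delta_K(A),\Delta_K(B))$ is spanned by multiplication with $t^\gamma$ if
$B=A+\gamma$ with $\gamma\ge0$, and it is zero otherwise.
\item If $A\not\preceq_TB$, then
$\Hom(\Delta_T(A),\Delta_T(B))=\Ext^1(\Delta_T(A),\Delta_T(B))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The module $\Delta_K(A)=P_K(A)$ is projective. The monomials in $t$ give a
filtration of $\Delta_K(B)$, finite in each weight, whose factors are the simple
modules $Z_K(\lambda_B-p\gamma)$ with $\gamma\ge0$, each occurring once.

(2) The claim about $\Hom$ follows from (1). Since $A\not\preceq_{T'}B$, the $\Ext$
group vanishes over each $T'$. Indeed, either $\Delta_{T'}(A)$ is projective, or by
\eqref{eq-subgen} the group is a quotient of
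$\Hom(\Delta_{T'}(\alpha\uparrow A),\Delta_{T'}(B))=0$. An extension over $T$ has a
unique splitting over $K$, and also over the field of fractions of $T'$. So the
splitting over $K$ is defined over every $T'$, and hence over $T$.
\end{proof}

\subsection{Truncations and the action of $\CZ$}

We keep the deformation ring $T$ and its field of fractions $K$.

\begin{lemma}\label{lemma-trunc}
Let $\CJ$ be $T$-open. Each $M\in\bF_T$ has a unique submodule $M_\CJ$ such that
$M_\CJ$ has a Verma flag with factors outside $\CJ$ and $M^\CJ=M/M_\CJ$ has a Verma
flag with factors in $\CJ$. The assignment $M\mapsto M^\CJ$ is an exact functor on
$\bF_T$ that commutes with change of the deformation ring. For $\CJ'\subset\CJ$ we
have $M_\CJ\subset M_{\CJ'}$.
\end{lemma}

\begin{proof}
Lemma \ref{lemma-ext} (2) applies to all $A\notin\CJ$ and $B\in\CJ$. The vanishing of
$\Hom$ gives uniqueness, functoriality and the last claim, and uniqueness gives the
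compatibility with base change. Let $0\to M'\to M\to M''\to0$ be exact, and suppose
that $M'_\CJ$ and $M''_\CJ$ exist. The preimage of $M''_\CJ$ in $M/M'_\CJ$ is an
extension of $M''_\CJ$ by $(M')^\CJ$, so it splits. The preimage in $M$ of the
complement has the properties required of $M_\CJ$, and it is an extension of
$M''_\CJ$ by $M'_\CJ$. This proves existence, by induction, and exactness.
\end{proof}

By Lemma \ref{lemma-ext} (1), the module $M\otimes_TK$ has a canonical decomposition
indexed by $\CV$, in which the summand of $x$ is a sum of modules $\Delta_K(A)$ with
$A\in x$. Let $z\in\CZ_T$ act on this summand as $z_x$. This action commutes with
all homomorphisms.

\begin{lemma}\label{lemma-Z}
The action of $\CZ_T$ preserves $M$.
\end{lemma}

\begin{proof}
We may assume that $T$ is complete and local with $|R_T^+|\le1$. As $M$ is a quotient
of a sum of modules $P_T(A)$, we may assume that $M=P_T(A)$. Only the case
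$R_T^+=\{\alpha\}$ needs an argument. Here
$M\otimes_TK=\Delta_K(A)\oplus\Delta_K(\alpha\uparrow A)$, and by \eqref{eq-zeta} it
suffices to show that $\zeta=(0,\alpha^\vee)$ preserves $M$.

Let $y\in\fh^*\otimes_kT$ be the structure map $\fh\to T$. The Casimir element of
$U(\fg)$ acts on $\Delta_T(\lambda)$ as
$(\lambda+\rho+y,\lambda+\rho+y)-(\rho,\rho)$. With $n$ as in \eqref{eq-up}, its
values on $\Delta_T(\alpha\uparrow A)$ and $\Delta_T(A)$ differ by
$$
n(\alpha,\alpha)\big(\langle\lambda_A+\rho,\alpha^\vee\rangle+\alpha^\vee+n\big)
=n(\alpha,\alpha)\,\alpha^\vee .
$$
Since $n(\alpha,\alpha)\in k^\times$, the operator $\zeta$ is a $T$-linear
combination of the identity and the Casimir element.
\end{proof}

\section{A functor into the category of sheaves}

In this section we define the functor of Whittaker coinvariants and prove the key
result, Proposition \ref{prop-split}. We then attach to each $M\in\bF$ a sheaf
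$\wt M$ and determine the morphisms between such sheaves.

\subsection{Whittaker coinvariants}

Let $\psi\colon U^-\to k$ be the algebra homomorphism that sends $e_{-\alpha}$ to $1$
for $\alpha\in\Pi$ and the other negative root vectors to $0$. For $M\in\bC_T$ define
$$
\DV M=k_\psi\otimes_{U^-}M.
$$
This functor commutes with base change. It is exact on modules with a Verma flag,
since these are free over $U^-$. We have $\DV\Delta_T(A)=T$, and multiplication with
$t^\gamma$ induces the identity of $T$. If $T$ is a deformation ring and $M\in\bF_T$,
then $\DV M$ is a $\CZ_T$-module that is free of finite rank over $T$.

Let $\chi\in\fg^*$ take the value $1$ on $e_{-\alpha}$ for $\alpha\in\Pi$, and the
value $0$ on $\fh$ and on all other root vectors. This is a regular nilpotent linear
form. Let $U_\chi(\fg)$ be its reduced enveloping algebra. We use the following
theorem \cite{FP,Pre}: \emph{every simple $U_\chi(\fg)$-module has dimension
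$p^{|R^+|}$}. As $\chi$ vanishes on the Borel subalgebra, a simple module is a
quotient of a baby Verma module for $\chi$. By the theorem it is equal to that module,
so it is free of rank one over $U_\chi(\fn^-)$. Hence all finite dimensional
$U_\chi(\fg)$-modules are free over $U_\chi(\fn^-)$. On these modules the functor
$k_\psi\otimes_{U^-}\cdot$ is therefore exact and annihilates no non-zero object, so
it is faithful.

\begin{proposition}\label{prop-split}
Let $P,M\in\bF$ with $P$ projective in $\bC_\hS$. Then
$\Hom(P,M)\to\Hom_\hS(\DV P,\DV M)$ is a split injection of $\hS$-modules.
\end{proposition}

\begin{proof}
Both sides are free of finite rank and commute with base change. So it suffices to
show that a non-zero map $f\colon P\otimes k\to M\otimes k$ has $\DV f\ne0$. Set all
$t_\alpha$ equal to $1$. This turns $f$ into a map $f_1$ of finite dimensional
$U_\chi(\fg)$-modules, and $\DV f=k_\psi\otimes f_1$ because $\psi(t_\alpha)=1$. The
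module $M\otimes k$ has a $k[t]$-basis of weight vectors, and distinct monomials in
$t$ have distinct weights. Hence no non-zero weight vector of $M\otimes k$ vanishes
under the specialization. So $f_1\ne0$, and therefore $\DV f\ne0$.
\end{proof}

\begin{corollary}\label{cor-subgen}
Let $T$ be the completed local ring of $\hS$ at a prime ideal, with
$R_T^+=\{\alpha\}$. If $P_T(C)$ is a direct summand of $P(A)\otimes T$, then
$\DV P_T(C)$ is a projective $\CZ_T$-module.
\end{corollary}

\begin{proof}
An endomorphism of $P_T(C)$ acts on the two factors in \eqref{eq-subgen} by scalars
$a,b\in T$. As the endomorphism ring is local, $a-b\in\fm_T$. So the elements of
$\fm_T\End P_T(C)$ satisfy $a-b\in\fm_T^2$. Both $T$ and $T/\alpha^\vee T$ are regular,
hence $\alpha^\vee\notin\fm_T^2$. Thus $\zeta\notin\fm_T\End P_T(C)$.

The split injectivity in Proposition \ref{prop-split} is preserved by base change and
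by passing to direct summands. So $\zeta$ acts non-trivially on the two-dimensional
space $\DV P_T(C)/\fm_T\DV P_T(C)$. It acts with square zero, since
$\zeta^2=\alpha^\vee\zeta$. Hence $\DV P_T(C)$ has a $T$-basis of the form $u,\zeta u$.
It is thus isomorphic to the direct factor \eqref{eq-zeta} of $\CZ_T$.
\end{proof}

\subsection{The sheaf $\wt M$}

For $M\in\bF$ and an open set $\CJ$ define
$$
\wt M(\CJ)=\DV(M^\CJ).
$$
By Lemma \ref{lemma-trunc} this is an exact functor from $\bF$ to flabby presheaves of
$\CZ_\hS$-modules. It sends $\Delta(A)$ to $\SV(A)$.

\begin{proposition}\label{prop-sheaf}
The presheaf $\wt M$ is a good object of $\bP_\hS$, hence it lies in $\bS_\hS$. For
each deformation ring $T$ and each $T$-open set $\CJ$ we have, compatibly with
restrictions,
\begin{equation}\label{eq-bc}
\wt M(\CJ)\otimes_\hS T=\DV\big((M\otimes_\hS T)^\CJ\big).
\end{equation}
\end{proposition}

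\begin{proof}
Let $K$ and $K'$ be the fields of fractions of $\hS$ and $T$. A decomposition of
$M\otimes K$ into Verma modules gives $\DV M\otimes K=\bigoplus_AV_A$. Only finitely
many $V_A$ are non-zero, and $z\in\CZ$ acts on $V_A$ as $z_{\pi(A)}$. The right hand
side of \eqref{eq-bc} is a torsion free quotient of $\DV M\otimes T$, and truncation
commutes with the extension to $K'$. So it is the image of $\DV M\otimes T$ in
$\bigoplus_{A\in\CJ}V_A\otimes_KK'$.

For $T=\hS$ this shows that $\wt M$ lies in $\bP_\hS$. It also shows that, for each
stable $\CJ$, the module \eqref{eq-stable} is the image of $\DV M$ in
$\bigoplus_{A\in\CJ}V_A$. This gives condition (a) and, by flatness, \eqref{eq-bc}.

For (b) we apply \eqref{eq-bc} with $T=\hS^\Phi$. The modules in question are free
over $T$. They are root reflexive, because $T$ is normal and a prime of height one
contains at most one positive coroot. The sequence in (b) is exact if $M$ is a Verma
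module. It is exact for all $M$, because its terms are exact functors of $M$.
\end{proof}

\subsection{Morphisms and stalks}

\begin{proposition}\label{prop-ff}
For $P$ and $M$ as in Proposition \ref{prop-split}, the map
$\Hom(P,M)\to\Hom(\wt P,\wt M)$ is bijective.
\end{proposition}

\begin{proof}
By flabbiness, a morphism $f\colon\wt P\to\wt M$ is determined by the map
$f(\CA)\colon\DV P\to\DV M$. So injectivity follows from Proposition \ref{prop-split}.
Let $K$ be the field of fractions of $\hS$. After tensoring with $K$, the
decompositions into Verma modules split $\wt P$ and $\wt M$ into summands
$\SV(A)\otimes K$. Suppose that there is a non-zero morphism
$\SV(A)\otimes K\to\SV(B)\otimes K$. The action of $\CZ$ shows that $\pi(A)=\pi(B)$,
and the sections over $\{\preceq B\}$ show that $A\preceq B$. So $B=A+\gamma$ with
$\gamma\ge0$, and the morphism is induced by a multiple of $t^\gamma$. It follows that
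$f(\CA)$ lies in $\Hom(P,M)\otimes K$. As $\Hom(P,M)$ is a direct summand of
$\Hom_\hS(\DV P,\DV M)$, it lies in $\Hom(P,M)$.
\end{proof}

Put $\SP(A)=\wt{P(A)}$. This is an object of $\bS_\hS$ with a local endomorphism ring
and an epimorphism onto $\SV(A)$.

\begin{corollary}\label{cor-free}
For all $A,B\in\CA$ the stalk $\SP(A)(\preceq B)^{\pi(B)}$ is free over $\hS$.
\end{corollary}

\begin{proof}
Call this stalk $D$, and denote the $\hS$-dual by $(\cdot)^*$. It is a torsion free
quotient of $\DV P(A)$, and
$$
D^*=\Hom(\SP(A),\SV(B))=\Hom(P(A),\Delta(B))
$$
by Proposition \ref{prop-ff}. By Proposition \ref{prop-split}, the map
$D^*\to(\DV P(A))^*$ is a split injection. So $D^{**}$ is free and
$\DV P(A)\to D^{**}$ is surjective. The latter map factors through the submodule $D$
of $D^{**}$. Hence $D=D^{**}$.
\end{proof}

\section{Projective objects in $\bS$}

In this section we show that $\SP(A)$ is projective in $\bS_\hS$, by lifting morphisms
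one alcove at a time. We then show that it is the completion of a graded sheaf. We fix
$A$ and write $\SP=\SP(A)$.

\subsection{Lifting morphisms}

\begin{lemma}\label{lemma-lift}
Let $\SM\in\bS_\hS$ and $B\in\CA$. Put $\CJ=\{\preceq B\}$ and $\CJ'=\{\prec B\}$. Each
morphism $f\colon\SP\to\SM$ that is defined over $\CJ'$ extends to $\CJ$.
\end{lemma}

\begin{proof}
Put $x=\pi(B)$, $L=\SP(\CJ)$ and $N=\SM_{[B]}$. We have to lift the map
$L\to\SP(\CJ')\to\SM(\CJ')$ to $\SM(\CJ)$. Equivalently, we have to split the sequence
of root torsion free $\CZ_\hS$-modules
\begin{equation}\label{eq-pull}
0\to N\to E\to L\to0,\qquad E=\SM(\CJ)\times_{\SM(\CJ')}L.
\end{equation}
We have $N=N^x$ by the support condition. Moreover, $N$ is root reflexive, as it is the
kernel of a map between root reflexive modules.

\emph{Step 1.} Let $T$ be the completed local ring of $\hS$ at a prime ideal, with
$R_T^+=\{\alpha\}$. We show that \eqref{eq-pull} splits over $T$. By Lemma
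\ref{lemma-proj} and \eqref{eq-bc}, the module $L\otimes T$ is a direct sum of modules
$\DV(P_T(C)^\CJ)$, and we construct the lift on each of them. The summand is zero if
$C\notin\CJ$. It is projective if $\alpha\uparrow C\in\CJ$, by Corollary
\ref{cor-subgen}. In the remaining case it is free over $T$ with one generator $u$, on
which $z\in\CZ_T$ acts as $z_{\pi(C)}$.

Consider in this case the $T$-open set $\CO=\CJ\setminus\{\succeq_TC\}$. The set
$\{\succeq_TC\}$ consists of the alcoves $C+\gamma$ and $(\alpha\uparrow C)+\gamma$ with
$\gamma\ge0$. The latter do not lie in $\CJ$, so $\CJ\setminus\CO\subset\pi(C)$. We have
$u|_\CO=0$, hence $m'=f(u|_{\CJ'})$ vanishes on $\CJ'\cap\CO$. Now
$\SM\boxtimes_\hS T$ is a flabby sheaf. So there is a section $m$ over $\CJ$ with
$m|_{\CJ'}=m'$ and $m|_\CO=0$. As $\CJ\setminus\CO\subset\pi(C)$, each $z\in\CZ_T$ acts
on $m$ as $z_{\pi(C)}$. Thus $u\mapsto m$ is a $\CZ_T$-linear lift.

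\emph{Step 2.} Let $N'$ be the kernel of the surjection $E^x\to L^x$. Then
$N\subset N'\subset N\otimes_SS^\emptyset$. So $N'/N$ vanishes at every prime of $\hS$
that contains no coroot. By Step 1 and faithful flatness, it also vanishes at every
prime that contains exactly one positive coroot. Hence $N'\subset N\otimes_SS^\alpha$
for all $\alpha\in R^+$, and root reflexivity gives $N'=N$. So
$$
0\to N\to E^x\to L^x\to0
$$
is exact. It splits over $\hS$ by Corollary \ref{cor-free}. The splitting is
$\CZ$-linear, since $z\in\CZ$ acts on all three terms as $z_x$. The resulting map
$E\to E^x\to N$ splits \eqref{eq-pull}.
\end{proof}

\begin{theorem}\label{thm-proj}
The sheaf $\SP$ is projective in $\bS_\hS$.
\end{theorem}

\begin{proof}
Let $\SM\to\SN$ be an epimorphism in $\bS_\hS$. Choose a finite set
$\{B_1,\dots,B_n\}$ that supports both sheaves, numbered in such a way that
$B_i\preceq B_j$ implies $i\le j$. Put $\CO_i=\bigcup_{j\le i}\{\preceq B_j\}$ and
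$\SM_i(\CJ)=\SM(\CJ\cap\CO_i)$. Then $\SM_0=0$ and $\SM_n=\SM$. If $B_i\notin\CJ$, then
$\SM_i(\CJ)=\SM_{i-1}(\CJ)$. If $B_i\in\CJ$, the sheaf axiom gives
$$
\SM_i(\CJ)=\SM_{i-1}(\CJ)\times_{\SM(\prec B_i)}\SM(\preceq B_i).
$$
So to lift a morphism $\SP\to\SM_{i-1}$ to $\SM_i$ is the same as to extend its
restriction from $\{\prec B_i\}$ to $\{\preceq B_i\}$. With
$D_i=\SP(\preceq B_i)^{\pi(B_i)}$, Lemma \ref{lemma-lift} therefore gives exact
sequences
$$
0\to\Hom_\hS(D_i,\SM_{[B_i]})\to\Hom(\SP,\SM_i)\to\Hom(\SP,\SM_{i-1})\to0.
$$
They map to the corresponding sequences for $\SN$. The maps
$\SM_{[B_i]}\to\SN_{[B_i]}$ are surjective by the snake lemma, as the kernel of
$\SM\to\SN$ is flabby. The modules $D_i$ are free. By induction,
$\Hom(\SP,\SM_i)\to\Hom(\SP,\SN_i)$ is surjective for all $i$.
\end{proof}

\begin{lemma}\label{lemma-unique}
In $\bS$ or in $\bS_\hS$, let $\SM$ and $\SN$ be indecomposable projective objects that
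admit epimorphisms onto $\SV(A)$. If $\End\SM$ is local, then $\SM\cong\SN$.
\end{lemma}

\begin{proof}
There are morphisms $\SM\to\SN\to\SM$ over $\SV(A)$. Let $g$ be their composition. Then
$1-g$ is annihilated by the epimorphism $\SM\to\SV(A)$, so it is not invertible. Hence
$g$ is invertible, and $\SM$ is a direct summand of $\SN$.
\end{proof}

\subsection{Graded forms}

The next lemma is a completed version of a known criterion for finite dimensional
modules \cite[Theorem 4.2]{AO}; see also \cite[Section 7]{KMV}. Let $\Lambda$ be an
evenly graded $S$-algebra that is finitely generated as an $S$-module. For
$c\in k^\times$ let $\tau_c$ be the automorphism of $\Lambda\otimes_S\hS$ that multiplies
the elements of degree $2i$ by $c^i$.

\begin{lemma}\label{lemma-grade}
Let $M$ be a $\Lambda\otimes_S\hS$-module that is free of finite rank over $\hS$ and
isomorphic to its twist by $\tau_c$ for every $c$. Then $M\cong M'\otimes_S\hS$ for a
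graded $\Lambda$-module $M'$ that is graded free of finite rank over $S$.
\end{lemma}

\begin{proof}
Let $G_n$ be the linear algebraic group of pairs
$(c,\phi)\in k^\times\times GL(M/\fm^nM)$ such that $\phi(am)=\tau_c(a)\phi(m)$ for all
$a\in\Lambda$. By assumption it maps onto $k^\times$. For $l\ge n$, the images of $G_l$
in $G_n$ form a descending chain of closed subgroups, which stabilizes at some $H_n$.
The homomorphisms $H_{n+1}\to H_n\to k^\times$ are surjective. A surjection maps maximal
tori onto maximal tori, and maximal tori are conjugate. So we can choose maximal tori
in the $H_n$ that map onto each other.

Let $Y$ be the union of their character groups, and let $\epsilon\in Y$ be the character
$(c,\phi)\mapsto c$. It has infinite order. The weight spaces define compatible
$Y$-gradings on the modules $M/\fm^nM$, for which $\Lambda_{2i}$ has degree $i\epsilon$.
Choose a map of sets $d\colon Y\to\DZ$ with $d(y+\epsilon)=d(y)+2$. It turns these into
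compatible $\DZ$-gradings of $\Lambda$-modules. Let
$M'_i\subset M=\varprojlim M/\fm^nM$ be the limit of the components of degree $i$. Then
$M'=\bigoplus_iM'_i$ is a graded $\Lambda$-module. Lift a homogeneous basis of
$M/\fm M$ to homogeneous elements of $M'$. These form an $\hS$-basis of $M$ and a
homogeneous basis of each $M/\fm^nM$ over $S/\fm^n$, hence an $S$-basis of $M'$.
\end{proof}

Presheaves that are supported on a finite set $\Sigma$ can be viewed as modules. They are
determined by their sections over the finitely many open sets generated by subsets of
$\Sigma$. The direct sum of these sections is a module over the incidence algebra
$\Lambda_\Sigma$, with coefficients in $\CZ$, of this finite ordered set. Morphisms of
presheaves correspond to module homomorphisms. Let $\SM,\SN\in\bP_S$ and suppose that
$\SM$ has finitely generated sections. Choose a set $\Sigma$ that supports both. Flat
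base change for the finitely presented $\Lambda_\Sigma$-module $\SM$ gives
\begin{equation}\label{eq-hom}
\Big(\bigoplus_{n\in\DZ}\Hom(\SM,\SN[n])\Big)\otimes_S\hS
=\Hom(\widehat\SM,\widehat\SN).
\end{equation}

\begin{proposition}\label{prop-graded}
There is a projective object $\SB$ of $\bS$ with $\widehat\SB\cong\SP$. Its sections are
finitely generated and its endomorphism ring is local.
\end{proposition}

\begin{proof}
The automorphism $\tau_c$ of $\CZ_\hS$ rescales the coroots. Twisting by it therefore
permutes the base rings over $\hS$ and does not change their topologies. So it is an
exact autoequivalence of $\bS_\hS$, and it preserves $\SV(A)$ up to isomorphism. By
Theorem \ref{thm-proj} and Lemma \ref{lemma-unique}, $\SP$ is isomorphic to all of its
twists. Lemma \ref{lemma-grade}, applied to $\Lambda_\Sigma$, yields a graded presheaf
$\SB$ with finitely generated sections and $\widehat\SB\cong\SP$. It lies in $\bS$ by
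Proposition \ref{prop-sheaf} and Lemma \ref{lemma-good}.

Completion is an exact functor from $\bS$ to $\bS_\hS$ and reflects exactness of graded
modules. So \eqref{eq-hom} and Theorem \ref{thm-proj} show that $\SB$ is projective. By
\eqref{eq-hom}, the finite dimensional algebra $\End\SB$ embeds in the local ring
$\End\SP$. It has no idempotents other than $0$ and $1$, hence it is local.
\end{proof}

\section{The multiplicity formula}

In this section we read off the Verma multiplicities and obtain the theorem of Fiebig
and Lanini.

\begin{theorem}
For each $A\in\CA$ there is, up to isomorphism, exactly one indecomposable projective
object $\SB(A)$ of $\bS$ that admits an epimorphism onto $\SV(A)$. It has a Verma flag,
and for all $\lambda,\mu\in\SO$ we have
\begin{align*}
(\SB(\sigma(\mu)):\SV(\sigma(\lambda)))(1)&=(Q(\mu-\rho):Z(\lambda-\rho))\\
&=[Z(\lambda-\rho):L(\mu-\rho)].
\end{align*}
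\end{theorem}

\begin{proof}
Let $P=P(A)$, and let $\SB$ be as in Proposition \ref{prop-graded}. Let $B_1,\dots,B_n$
be the alcoves for which $m_i=(P:\Delta(B_i))$ is non-zero, numbered in such a way that
$B_i\preceq B_j$ implies $i\le j$. As $\lambda_A$ is the smallest of the weights
$\lambda_{B_i}$, we can take $B_1=A$, and then $m_1=1$. Put
$\CO_i=\bigcup_{j\le i}\{\preceq B_j\}$ and
$$
\SB_i(\CJ)=\ker\big(\SB(\CJ)\to\SB(\CJ\cap\CO_i)\big).
$$
This defines a filtration $\SB=\SB_0\supset\dots\supset\SB_n=0$. Truncation and $\DV$ are
exact, and $(P^{\CO_i})^\CJ=P^{\CJ\cap\CO_i}$. So the completion of $\SB_i$ is the sheaf
attached to $P_{\CO_i}\in\bF$. By Proposition \ref{prop-sheaf} and Lemma
\ref{lemma-good}, each $\SB_i$ lies in $\bS$.

The module $P_{\CO_{i-1}}/P_{\CO_i}$ has a Verma flag with $m_i$ factors, all equal to
$\Delta(B_i)$. It is therefore their direct sum, and $\SB_{i-1}/\SB_i$ has completion
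$\SV(B_i)^{\oplus m_i}$. A finitely generated graded $S$-module with free completion is
graded free. Hence $\SB_{i-1}/\SB_i$ is a direct sum of $m_i$ shifted copies of
$\SV(B_i)$. So $\SB$ has a Verma flag, and a suitable shift $\SB(A)$ of $\SB$ has an
epimorphism onto $\SV(A)$. It is projective and indecomposable by Proposition
\ref{prop-graded}, and it is unique by Lemma \ref{lemma-unique}. Finally, for each
$B\in\CA$,
$$
(\SB(A):\SV(B))(1)=(P(A):\Delta(B))=(Q(\lambda_A):Z(\lambda_B))
$$
by Lemma \ref{lemma-proj}. The second equality in the theorem is \eqref{eq-rec}.
\end{proof}

\end{document}
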